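\documentclass[12pt,a4paper]{amsart}
\usepackage[text={16cm,24.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Totally Splittable Polytopes via Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Herrmann and Joswig determined the polytopes all of whose triangulations are common
  refinements of splits.  This note gives a short and self-contained proof of their
  classification.  The polytopes in question are those in which every circuit has four
  elements, and they can be identified by writing all vertices in terms of one basis.
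\end{abstract}

\maketitle

\section{Introduction}

A split divides a polytope into two cells without creating new vertices.  The notion goes
back to the decomposition theory for finite metrics of Bandelt and
Dress~\cite{BandeltDress92}, and it was developed for general polytopes by
Hirai~\cite{Hirai06} and by Herrmann and Joswig~\cite{HJ08}.  Splits are the simplest of
the subdivisions which index the facets of the secondary polytope~\cite{GKZ94}, so it is
natural to ask when they suffice to generate all regular triangulations.  Polytopes with
this property are called totally splittable.  Herrmann and Joswig~\cite[Theorem~9]{HJ10}
showed that, as far as the oriented matroid is concerned, they are the joins of simplices,
polygons, regular crosspolytopes, and prisms over simplices.

Their proof, which is the only complete one that we know of, works in the chamber complex
of a Gale dual.  It studies vertex splits, deletes vertices until the Gale diagram has only
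double or antipodal points, and then shows, with a case analysis in dimension three, that
crosspolytopes and prisms cannot be enlarged.  None of these steps is needed here.  Apart
from the definition of a regular triangulation we use only linear algebra.

Several earlier results are close to our approach.  In the last remark of~\cite{HJ10} it is
noted, after the classification, that the two sides of a circuit of a totally splittable
polytope have equal size; by a theorem of Bayer~\cite{Bayer93} this holds for every
equidecomposable polytope.  Padrol~\cite[\S8.3]{Padrol13} considers total splittability for
point configurations and explains why it entails equidecomposability.  His discussion may
well overlap with our Proposition~\ref{prop:circuits}, for which we give a full proof but
claim no priority.  Nill and Padrol~\cite{NillPadrol15} classify the point configurations
of degree one, which covers the special case where the split hyperplanes of each
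triangulation do not meet in the interior.  Binary matroids whose circuits all have the
same size were studied by Murty~\cite{Murty71}.  No result from these papers is used below.

The argument has two steps.  In Section~\ref{sec:circuits} we show that a polytope is
totally splittable precisely if all its circuits have four elements.  As in~\cite{HJ10}, a
triangulation of a few vertices is extended to the whole polytope, but we apply this idea
to a single circuit.  From then on triangulations play no role.  In
Section~\ref{sec:classification} we fix a basis among the vertices, so that each remaining
vertex is a combination of three basis elements.  One basis exchange shows that two such
triples never meet in just one element.  Unless the polytope is a join, the triples then
either coincide, which gives a polygon, or share a fixed pair, which gives a crosspolytope
or a prism.

\section{Splits and Circuits}\label{sec:circuits}

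Let $P$ be a $d$-polytope with vertex set $V$.  We place $P$ in the affine hyperplane of
$\RR^{d+1}$ where the first coordinate equals one, and we regard the vertices as vectors.
A \emph{basis} is a subset of $V$ which is a basis of $\RR^{d+1}$.  A \emph{dependence} is
a vector $\lambda\in\RR^V$ with $\sum_v\lambda_v v=0$; its entries sum to zero.  The
support $C$ of a non-zero dependence is a \emph{circuit} if it is minimal with respect to
inclusion.  In this case $\lambda$ is unique up to scaling, and its signs partition $C$ into
two \emph{sides} $C_+$ and $C_-$.  Two polytopes have the same \emph{oriented matroid} if
some bijection between their vertex sets identifies the circuits together with these
partitions; see~\cite{BLSWZ}.

No vertex is a convex combination of other vertices, so each side of a circuit has at least
two elements.  This has two consequences.  First, any three vertices are linearly
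independent.  Second, a circuit with four elements has two sides of size two, and the
segments $\conv C_+$ and $\conv C_-$ cross in a point interior to both.

All subdivisions are understood to have their vertices in $V$.  A \emph{split} is a
subdivision of $P$ with exactly two maximal cells, and the hyperplane between them is its
\emph{split hyperplane}.  A triangulation is a \emph{split triangulation} if it is the
common refinement of a (possibly empty) set of splits, that is, if its $d$-simplices are
the closed regions into which their split hyperplanes divide $P$.  Following~\cite{HJ10},
we call $P$ \emph{totally splittable} if every regular triangulation is a split
triangulation.  Recall that generic heights $\omega\in\RR^V$ induce a \emph{regular}
triangulation: a basis $B$ spans one of its simplices if and only if the linear form which
agrees with $\omega$ on $B$ is strictly smaller than $\omega$ on $V\setminus B$;
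see~\cite{DRS10}.

A \emph{wall} of a triangulation is a hyperplane spanned by one of its $(d-1)$-simplices.
A hyperplane \emph{cuts} a simplex if the simplex has vertices strictly on both sides of it.

\begin{lemma}\label{lem:walls}
  A triangulation $\Delta$ of $P$ is a split triangulation if and only if no wall of
  $\Delta$ cuts a simplex of $\Delta$.
\end{lemma}

\begin{proof}
  If $\Delta$ is the common refinement of a set of splits, then each wall is one of their
  split hyperplanes or is spanned by a facet of $P$.  None of these cuts a simplex
  of~$\Delta$.

  Conversely, suppose that no wall cuts a simplex.  A wall which meets the interior of $P$
  divides $P$ into two polytopes, each a union of simplices of $\Delta$.  Their vertices
  therefore lie in $V$, and the wall is a split hyperplane.  Each $d$-simplex of $\Delta$
  lies in one closed region of these split hyperplanes.  It is the whole region, because
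  each of its facets lies in one of these hyperplanes or in the boundary of $P$.
\end{proof}

\begin{proposition}\label{prop:circuits}
  The following are equivalent.
  \begin{enumerate}
  \item\label{it:regular} The polytope $P$ is totally splittable.
  \item\label{it:four} Every circuit of $P$ has four elements.
  \item\label{it:all} Every triangulation of $P$, regular or not, is a split triangulation.
  \end{enumerate}
\end{proposition}

\begin{proof}
  \eqref{it:regular}$\Rightarrow$\eqref{it:four}.  Suppose that a circuit $C$ has more than
  four elements.  We can choose its dependence $\lambda$ to be positive at three vertices
  $u,v,w$.  Extend $C\setminus\{u\}$ to a basis and add $u$ to obtain a set $W$ of $d+2$
  vertices.  Up to scaling, $\lambda$ is the only dependence on $W$, so $W\setminus\{c\}$
  is a basis for each $c\in C$.

  Put $\omega(u)=1$ and $\omega=0$ on $W\setminus\{u\}$.  For $c\in\{u,w\}$ let $\ell_c$ be
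  the linear form which agrees with $\omega$ on $W\setminus\{c\}$.  Then
  \[
  \lambda_c\bigl(\omega(c)-\ell_c(c)\bigr)
  \ = \ \sum_{x\in W}\lambda_x\bigl(\omega(x)-\ell_c(x)\bigr)
  \ = \ \lambda_u \ > \ 0 \, ,
  \]
  whence $\ell_c(c)<\omega(c)$.  On $V\setminus W$ choose $\omega$ larger than both
  $\ell_u$ and $\ell_w$.  These strict inequalities survive a small generic perturbation
  of $\omega$.  So some regular triangulation contains both $\conv(W\setminus\{u\})$ and
  $\conv(W\setminus\{w\})$.  The facet $\conv(W\setminus\{u,v\})$ of the first simplex
  spans a wall, given by a linear form $h$ with $h(v)\ne0$.  Since
  $\lambda_uh(u)+\lambda_vh(v)=0$, this wall strictly separates $u$ from $v$, and so it
  cuts the second simplex.  By Lemma~\ref{lem:walls}, $P$ is not totally splittable.

  \eqref{it:four}$\Rightarrow$\eqref{it:all}.  Suppose that $\Delta$ is not a split
  triangulation.  By Lemma~\ref{lem:walls} it has a $(d-1)$-simplex $\conv F$ and an edge
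  $[u,v]$ such that $h(u)>0>h(v)$ for a linear form $h$ vanishing on $F$.  The $d+2$
  vertices in $F\cup\{u,v\}$ contain a circuit, with dependence $\lambda$, say.  We have
  $\lambda_uh(u)+\lambda_vh(v)=0$, and $\lambda_u,\lambda_v$ are not both zero since $F$ is
  independent.  Hence $u$ and $v$ belong to the same side of the circuit.
  By~\eqref{it:four} the other side consists of two vertices $p,q\in F$, and the edges
  $[u,v]$ and $[p,q]$ of $\Delta$ cross.  This is impossible in a triangulation.

  The implication \eqref{it:all}$\Rightarrow$\eqref{it:regular} is trivial.
\end{proof}

\section{The Classification}\label{sec:classification}

We now turn to the theorem itself.  By Proposition~\ref{prop:circuits} it holds whether
total splittability is defined in terms of the regular triangulations or of all
triangulations.

\begin{theorem}[{Herrmann and Joswig \cite[Theorem~9]{HJ10}}]\label{thm:main}
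  A polytope is totally splittable precisely if its oriented matroid is that of a join of
  one or more polytopes, each of which is a simplex, a polygon, a regular crosspolytope, or
  a prism over a simplex.
\end{theorem}

In our coordinates $P$ is a \emph{join} if $V$ has a partition into non-empty sets $V_1$
and $V_2$ with $\lin V_1\cap\lin V_2=\{0\}$.  The \emph{factors} are $\conv V_1$ and
$\conv V_2$.  Each dependence is then a sum of a dependence on $V_1$ and one on $V_2$, so
the circuits of a join are exactly the circuits of its factors.

\begin{example}\label{ex:pairs}
  Let $d\ge2$.  The vertices of the regular $d$-dimensional crosspolytope form $d$ opposite
  pairs $\{a_i,b_i\}$, and $a_i+b_i$ does not depend on $i$.  The vertices of a prism over
  a $(d-1)$-simplex form $d$ pairs $\{a_i,b_i\}$, with $a_i$ in the top and $b_i$ in the
  bottom facet, and $a_i-b_i$ does not depend on $i$.
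\end{example}

This common feature allows us to treat the two families at once.

\begin{lemma}\label{lem:pairs}
  Let $P$ be a $d$-polytope, $d\ge2$, with $2d$ vertices $a_1,b_1,\dots,a_d,b_d$ such that
  \[
  \alpha_1a_1+\beta_1b_1 \ = \ \alpha_2a_2+\beta_2b_2 \ = \ \cdots \ = \ \alpha_da_d+\beta_db_d
  \]
  for non-zero real numbers $\alpha_i,\beta_i$.  Then every circuit of $P$ has four
  elements, and $P$ has the oriented matroid of a regular crosspolytope or of a prism over
  a simplex.
\end{lemma}

\begin{proof}
  The relations $\sum_i t_i(\alpha_ia_i+\beta_ib_i)=0$ with $\sum_i t_i=0$ form a space of
  dimension $d-1=2d-(d+1)$, so they are all the dependences.  The support is minimal when
  exactly two of the $t_i$ are non-zero.  Hence the circuits are given by
  \[
  \alpha_ia_i+\beta_ib_i-\alpha_ja_j-\beta_jb_j \ = \ 0 \qquad (i\ne j) \, .
  \]
  They have four elements, and the oriented matroid depends only on the signs of the
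  $\alpha_i$ and $\beta_i$.  Since each side of such a circuit has size two, all pairs
  $(\alpha_i,\beta_i)$ have the same number of positive entries.  We may negate all
  coefficients simultaneously and interchange $a_i$ with $b_i$ for any $i$.  In this way
  either all pairs get the signs $(+,+)$, or all get the signs $(+,-)$.  These are the two
  patterns in Example~\ref{ex:pairs}.
\end{proof}

For the next two lemmas assume that every circuit of $P$ has four elements.  If a vertex is
a linear combination of other vertices which are linearly independent, then it forms a
circuit with those which have a non-zero coefficient.  Therefore:
\begin{equation}\label{eq:three}\tag{$*$}
  \text{any such linear combination has exactly three non-zero coefficients.}
\end{equation}
Fix a basis $B$.  For $x\in V\setminus B$ write $x=\sum_{b\in B}x_b\,b$, and call
$T_x:=\{b\in B\mid x_b\ne0\}$ the \emph{triple} of $x$.  It has three elements
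by~\eqref{eq:three}.

\begin{lemma}\label{lem:exchange}
  If two triples $T_x\ne T_y$ intersect, then they have exactly two elements $a,b$ in
  common, and $x_b/x_a=y_b/y_a$.
\end{lemma}

\begin{proof}
  Let $a\in T_x\cap T_y$.  In the basis $(B\setminus\{a\})\cup\{x\}$ we have
  \[
  y \ = \ \frac{y_a}{x_a}\,x \ + \sum_{b\in B\setminus\{a\}}
  \Bigl(y_b-\frac{y_a}{x_a}\,x_b\Bigr)\,b \, .
  \]
  The coefficient of $x$ is non-zero, and so are the coefficients of the two or four
  elements in the symmetric difference of $T_x$ and $T_y$.  By~\eqref{eq:three} there are
  only two such elements, and all other coefficients vanish.  So the triples have a second
  element $b$ in common, and $y_b=(y_a/x_a)\,x_b$.
\end{proof}

The following is an instance of the standard fact that the connected components of a
matroid can be read off from the fundamental circuits of any one basis; see~\cite{Oxley11}.

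\begin{lemma}\label{lem:connected}
  If $P$ is neither a simplex nor a join, then the triples cover $B$, and any two of them
  intersect.
\end{lemma}

\begin{proof}
  Since $P$ is not a simplex, $V\setminus B$ is not empty.  Take any $x\in V\setminus B$,
  let $X$ be the set of all $y\in V\setminus B$ such that $T_y$ meets $T_x$, and put
  $A:=\bigcup_{y\in X}T_y$.  Suppose that a triple $T_z$ meets $T_y$ for some $y\in X$.  By
  Lemma~\ref{lem:exchange} each of $T_x$ and $T_z$ contains at least two of the three
  elements of $T_y$, and hence $z\in X$.  Thus the vertices in $A\cup X$ lie in $\lin A$,
  while all other vertices lie in $\lin(B\setminus A)$.  As $P$ is not a join, there are no
  other vertices.  This means that $A=B$ and $X=V\setminus B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:circuits} we have to show that the listed oriented matroids are
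  those of the polytopes whose circuits all have four elements.  A simplex has no circuits,
  and any four vertices of a polygon are dependent.  Crosspolytopes and prisms of dimension
  at least two are covered by Example~\ref{ex:pairs} and Lemma~\ref{lem:pairs}.  Joins
  create no new circuits.  This proves one direction.

  Conversely, let every circuit of $P$ have four elements.  The factors of a join inherit
  this property, so by induction on the number of vertices we can assume that $P$ is
  neither a simplex nor a join.  By Lemmas~\ref{lem:exchange} and~\ref{lem:connected} the
  triples cover $B$, and any two of them share at least two elements.  If they all
  coincide, then $B$ has three elements, and $P$ is a polygon.  Otherwise there are triples
  $T_x=\{a,b,c\}$ and $T_y=\{a,b,e\}$ with $c\ne e$.  Lemma~\ref{lem:exchange} gives
  non-zero numbers $\beta,\gamma,\varepsilon$ with
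  \[
  \frac{x}{x_a} \ = \ a+\beta b+\gamma c \qquad\text{and}\qquad
  \frac{y}{y_a} \ = \ a+\beta b+\varepsilon e \, .
  \]

  We claim that every triple $T_z$ contains both $a$ and $b$.  If not, then $T_z$ is
  $\{a,c,e\}$ or $\{b,c,e\}$, because it shares two elements with each of $T_x$ and $T_y$.
  By the symmetry between $a$ and $b$ we can assume that $T_z=\{a,c,e\}$.  Applying
  Lemma~\ref{lem:exchange} to $x,z$ and to $y,z$ yields
  \begin{equation}\label{eq:five}
    \frac{z}{z_a} \ = \ a+\gamma c+\varepsilon e \ = \
    \frac{x}{x_a}+\frac{y}{y_a}-a-2\beta b \, .
  \end{equation}
  Since $x,y,a,b$ are linearly independent, this contradicts~\eqref{eq:three}, and the
  claim follows.

  So for each $z\in V\setminus B$ we have $T_z=\{a,b,t(z)\}$ for some
  $t(z)\in B\setminus\{a,b\}$.  This triple differs from at least one of $T_x$ and $T_y$,
  whence $z_b/z_a=\beta$ by Lemma~\ref{lem:exchange}.  In other words,
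  \begin{equation}\label{eq:pairs}
    \frac{1}{z_a}\,z-\frac{z_{t(z)}}{z_a}\,t(z) \ = \ a+\beta b
    \qquad\text{for all } z\in V\setminus B \, .
  \end{equation}
  The map $t\colon V\setminus B\to B\setminus\{a,b\}$ is surjective since the triples cover
  $B$.  It is also injective: if $t(z)=t(z')$ for $z\ne z'$, then by~\eqref{eq:pairs} the
  three vertices $z,z',t(z)$ would lie in the span of the two vectors $t(z)$ and
  $a+\beta b$, but any three vertices are independent.  Hence $\{a,b\}$ and the $d-1$ pairs
  $\{z,t(z)\}$ partition $V$.  By~\eqref{eq:pairs} and Lemma~\ref{lem:pairs}, $P$ has the
  oriented matroid of a regular crosspolytope or of a prism over a simplex.
\end{proof}

\begin{remark}
  Condition~\eqref{it:four} in Proposition~\ref{prop:circuits} involves no signs.  So the
  unoriented matroid of a polytope already decides whether it is totally splittable.  The
  signs serve only to tell crosspolytopes from prisms in Lemma~\ref{lem:pairs}.
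\end{remark}

\begin{remark}
  The contradiction in~\eqref{eq:five} uses that $2\ne0$, and this is not an accident.
  Over the field with two elements the seven vectors $a$, $b$, $c$, $e$, $a+b+c$, $a+b+e$,
  $a+c+e$ represent the dual of the Fano matroid, all of whose circuits have four elements.
\end{remark}

\end{document}
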